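# Gallot's irreducibility theorem for cones over compact pseudo-Riemannian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The metric cone over a closed indefinite pseudo-Riemannian manifold is known to be indecomposable. We prove that it is irreducible when the base is complete, unless the cone has neutral signature. In neutral signature every proper nonzero parallel distribution is totally null of half dimension, and this case occurs. Completeness is not needed if the base has index at most three. The proof expresses the volume of the base as the Euler characteristic of a measured foliation with affine leaves, and extends the Kostant–Sullivan theorem to such foliations.

## 1. Introduction

Let $(M,g)$ be a closed connected pseudo-Riemannian manifold of dimension $n\ge2$ and signature $(p,q)$, with $p$ positive directions. Its cone is
$$\widehat M=\mathbb R_{>0}\times M,\qquad \hat g=dr^2+r^2g,$$
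of dimension $N=n+1$ and signature $(p+1,q)$. Let $\widehat H$ and $\hat{\mathfrak h}$ be the holonomy group and algebra of the cone. Time-like cones are covered by replacing $g$ with $-g$.

### Previous results

Gallot [Ga] proved that the cone over a complete Riemannian manifold is flat or irreducible. Alekseevsky, Cortés, Galaev and Leistner [ACGL] proved that the cone over a compact complete pseudo-Riemannian manifold is flat or *indecomposable*, meaning that $\widehat H$ preserves no proper nonzero *nondegenerate* subspace. Matveev [Ma] improved this. The strongest general result I know is due to Matveev and Mounoud.

**Theorem MM** ([MM, Proposition 4.1]). *If $M$ is closed and $\widehat H$ preserves a proper nonzero nondegenerate subspace, then $g$ is positive definite of constant curvature $1$.*

These results leave open the possibility of degenerate invariant subspaces, which prevent the use of Berger's list. Cones with a parallel null line or null plane are described locally in [ACGL, ACL]. Cones over complete manifolds with a parallel vector field or symmetric tensor are studied in [Lei, Mou]. For compact quotients of pseudo-spheres, where the cone is flat, strong information on the holonomy is given in [KT]. The gap between indecomposability and irreducibility for compact complete bases is pointed out in [ACL, §2.2].

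### New results

**Theorem 1.** *Let $(M,g)$ be closed and not positive definite of constant curvature $1$. Assume that either*

*(a) all null geodesics of $g$ are complete, or*

*(b) $\min(p,q)\le3$.*

*Then every proper nonzero $\widehat H$-invariant subspace $V$ satisfies $V=V^\perp$.*

*If moreover $q\ne p+1$, for instance if $n$ is even, then $\widehat H$ is irreducible, and either the cone is flat or $\hat{\mathfrak h}$ is irreducible.*

The exception $V=V^\perp$ occurs for compact complete bases in every odd dimension $n\geq 3$ (§6).

**Corollary.** *Assume (a) or (b), and $q\neq p+1$. Then either $g$ has constant curvature $1$, or $\hat{\mathfrak h}$ is one of*
$$\mathfrak{so}(p+1,q),\quad \mathfrak u(a,b),\quad \mathfrak{su}(a,b),\quad \mathfrak{sp}(a,b),\quad \mathfrak g_2,\quad \mathfrak g_{2(2)},\quad \mathfrak{spin}(7).$$
*In particular, let $g$ be any Lorentzian metric of signature $(n-1,1)$ on a closed manifold, with $n\ge4$. The cone $dr^2+r^2g$ has holonomy algebra $\mathfrak{so}(n,1)$. The cone $-dr^2+r^2g$ has holonomy algebra $0$, $\mathfrak{so}(n-1,2)$, or, if $n=2m+1$, possibly $\mathfrak u(m,1)$ or $\mathfrak{su}(m,1)$.*

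Call a smooth foliation $\mathcal F$ of a closed manifold *affine* if it carries a smooth leafwise connection that is flat and torsion-free. For a holonomy-invariant transverse measure $\mu$, let $\chi_\mu(\mathcal F)$ be the integral of the Euler form of $T\mathcal F$ along the leaves and against $\mu$. It is zero if the leaves have odd dimension. Theorem 1 follows from the next two results.

**Theorem 2.** *Let $(M,g)$ be closed, not necessarily complete. Suppose that the cone has a parallel totally null distribution $P$ of rank $k$, with $0<2k<n+1$. Then $k$ is even and $k\le\min(p,q)$. The set $\Sigma=\{x\in M:\partial_r\perp P\}$ is a nonempty closed submanifold, on which $P$ defines an affine foliation $\mathcal F$ with a canonical invariant transverse measure $\mu$. Moreover*
$$\frac{\operatorname{vol}(M)}{\operatorname{vol}(S^n)}=(-1)^{k/2}\,\frac{\chi_\mu(\mathcal F)}{\operatorname{vol}(S^{n-2k})}.\tag{1}$$
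*The geodesics of the leaves are null geodesics of $M$.*

**Theorem 3.** *Let $\mathcal F$ be an affine foliation of a closed manifold with leaves of positive dimension. If the leaves are geodesically complete, or have dimension two, then $\chi_\mu(\mathcal F)=0$ for every invariant transverse measure $\mu$.*

For a single compact leaf, Theorem 3 is due to Kostant and Sullivan [KS] in the complete case and to Benzécri [Be] for surfaces.

I do not know whether (a) can be dropped when $\min(p,q)\ge4$. By (1), a counterexample would violate the measured-foliation version of Chern's conjecture that closed affine manifolds have Euler characteristic zero.

## 2. A volume identity

Let $D$ be the Levi-Civita connection of the cone, $R$ its curvature, and $\xi=r\partial_r$. Then $D\xi=\mathrm{Id}$, $\operatorname{grad}r^2=2\xi$ and $\operatorname{Hess}r^2=2\hat g$. Identify $M$ with $\{r=1\}$, and write $dv$ for its volume density.

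Let $P$ be a parallel totally null distribution of rank $k$. It is invariant under dilations, whose differentials are multiples of radial parallel transport. For $u,v\in P$ we have $\hat g(R(u,v)X,Y)=\hat g(R(X,Y)u,v)=0$, so
$$R(u,v)=0\qquad(u,v\in P).\tag{2}$$

The next lemma adapts the idea of Milnor's proof of the hairy ball theorem [Mi2].

**Lemma 4.** *Let $Z$ be a dilation-invariant section of $P$ such that $f=\hat g(Z,\xi)|_M\ge0$. Put $A=DZ|_P\in\operatorname{End}P$. Then for all $\tau\ge0$,*
$$\int_M\frac{\det(1+\tau A)}{(1+2\tau f)^{N/2}}\,dv=\operatorname{vol}(M).\tag{3}$$

*Proof.* By compactness, $\Phi_\tau(z)=\exp_z(\tau Z)$ is defined on the whole cone for small $\tau$. It commutes with dilations and induces a map of $M$ that is $C^1$-close to the identity. Hence it is a diffeomorphism of the cone. Since $Z$ is null,
$$r^2\circ\Phi_\tau=r^2(1+2\tau f).$$

Along the geodesic $c(\tau)=\Phi_\tau(z)$, the field $J=d\Phi_\tau(w)$ satisfies
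$$J(0)=w,\qquad J'(0)=D_wZ\in P,\qquad J''=-R(J,c')c'\in P.$$
In a parallel frame we therefore have $J\equiv w\pmod P$. If $w\in P$, then $J\in P$, so $J''=0$ by (2) and $J=(1+\tau A)w$. Thus the Jacobian of $\Phi_\tau$ is the dilation-invariant function $\det(1+\tau A)$.

The map $\Phi_\tau$ sends $\{r\le(1+2\tau f)^{-1/2}\}$ onto $\{r\le1\}$. The volume density of the cone is $r^{N-1}dr\,dv$, so a change of variables gives (3) for small $\tau$. The left side of (3) is real analytic on an open interval containing $[0,\infty)$. Hence (3) holds for all $\tau\ge0$. ∎

## 3. Proof of Theorem 2

### The Euler form of a flat bundle

Let $(V,D)$ be a flat bundle of even rank $k$ with a positive definite metric $h$. Put $\omega=\frac12h^{-1}Dh$, a one-form with values in symmetric endomorphisms. The connection $D+\omega$ preserves $h$ and has curvature $-\omega\wedge\omega$. Its Euler form is
$$e(h)=(-2\pi)^{-k/2}\operatorname{Pf}(\omega\wedge\omega).\tag{4}$$

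Let $v$ be a standard Gaussian vector in a fibre. In an orthonormal frame, $\mathbb E[(\omega v)^i\wedge(\omega v)^j]=(\omega\wedge\omega)_{ij}$. Wick's formula therefore gives
$$\mathbb E\big[(\omega v)^1\wedge\dots\wedge(\omega v)^k\big]=\operatorname{Pf}(\omega\wedge\omega).\tag{5}$$

### The foliation

Over $M$, let $s=\hat g(\xi,\cdot)|_P$, a section of $P^*$. For $X\in TM$,
$$D_Xs=\hat g(X,\cdot)|_P.\tag{6}$$
No nonzero vector of $P$ is orthogonal to $TM$, since $\xi$ is not null. Hence $Ds:TM\to P^*$ is surjective. So $\Sigma=\{s=0\}$ is a closed submanifold of codimension $k$, possibly empty.

Along $\Sigma$ we have $P\subset TM\cap P^\perp=T\Sigma$. In particular, $\Sigma\ne\emptyset$ implies $k\le\min(p,q)$. As $P$ is parallel, it is tangent to a foliation $\mathcal F$ of $\Sigma$ whose leaves are totally geodesic in the cone. By (2) the foliation is affine. A geodesic of a leaf is a null geodesic of the cone that lies in $M$, so it is a null geodesic of $M$.

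The metric $g$ induces a nondegenerate metric on $T\Sigma/P$. For a section $u$ of $P$ and $X,Y\in T\Sigma$,
$$(\mathcal L_ug)(X,Y)=\hat g(D_Xu,Y)+\hat g(X,D_Yu)=0.$$
Thus the volume density of this transverse metric is an invariant transverse measure $\mu$. If $T\Sigma=P$, it is counting measure.

### Localisation at $\Sigma$

Choose a positive definite metric $h$ on $P|_M$, and apply Lemma 4 to $Z=h^{-1}s$. Then $f=|s|^2$. Write $u\in P$ as $u^\top+s(u)\xi$ with $u^\top\in TM$. By (6), $D_{u^\top}s=-s(u)s$. Dilation invariance gives $D_\xi Z=Z$. Therefore
$$Au=(D_{u^\top}h^{-1})s-s(u)Z+s(u)Z=(D_{u^\top}h^{-1})s.$$
So $A=B(s)$, where $B(y)u=(D_{u^\top}h^{-1})y$ is *linear* in $y\in P^*$. Identity (3) becomes
$$\operatorname{vol}(M)=\int_M\frac{\det(1+\tau B(s))}{(1+2\tau|s|^2)^{N/2}}\,dv.$$

Let $\tau\to\infty$. Outside any neighbourhood of $\Sigma$, the integrand is $O(\tau^{k-N/2})$ and tends to zero. Hence $\Sigma\neq\emptyset$.

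Choose a tubular projection onto $\Sigma$, and identify $P^*$ isometrically with the pullback of $P^*|_\Sigma$. This gives coordinates $(x,y)$ near $\Sigma$, with $x\in\Sigma$ and $y=s\in P_x^*$. We claim that
$$dv=(1+O(|y|))\,dy\,d\sigma(x),$$
where $d\sigma$ is the product of the leafwise $h$-volume and $\mu$. To see this at $y=0$, take an $h$-orthonormal basis $u_i$ of $P$, lifts of an orthonormal basis of $T\Sigma/P$, and vectors $w_i\in TM$ with $g(w_i,u_j)=\delta_{ij}$. Their $g$-Gram determinant is $\pm1$, and the $D_{w_i}s$ are orthonormal by (6).

Substitute $y=\tau^{-1/2}z$. Then
$$\tau^{-k/2}\det(1+\tau B(y))=\det(\tau^{-1/2}+B(z)).$$
For $\tau\ge1$, the new integrand is bounded by $C(1+|z|)^{k-N}$. This is integrable on $\mathbb R^k$ because $N>2k$. Dominated convergence gives
$$\operatorname{vol}(M)=\int_\Sigma\int_{P^*_x}\frac{\det B_x(z)}{(1+2|z|^2)^{N/2}}\,dz\,d\sigma(x).\tag{7}$$
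If $k$ were odd, the inner integrand would be odd in $z$. Thus $k$ is even.

On $\Sigma$ we have $B(z)u=-2\omega(u)h^{-1}z$. By (4) and (5), the Gaussian average of $\det B$ is
$$\mathbb E\det B=2^k(-2\pi)^{k/2}\,e(h)(u_1,\dots,u_k).$$
Insert
$$(1+2|z|^2)^{-N/2}=\frac1{\Gamma(N/2)}\int_0^\infty t^{N/2-1}e^{-t-2t|z|^2}dt$$
into (7). Since $\det B$ is homogeneous of degree $k$, the inner integral equals
$$\frac{(2\pi)^{k/2}\,\Gamma(N/2-k)}{4^k\,\Gamma(N/2)}\;\mathbb E\det B.$$
Consequently
$$\operatorname{vol}(M)=(-1)^{k/2}\pi^k\frac{\Gamma(N/2-k)}{\Gamma(N/2)}\,\chi_\mu(\mathcal F),$$
which is (1). ∎

## 4. Theorem 3 for complete leaves

We show that $\chi_\mu\ne0$ forces the linear holonomy to be large. This forces a random walk along the leaves to have no zero Lyapunov exponent, which contradicts completeness.

### 4.1. Setting

Let $\Sigma$ now be any closed manifold with an affine foliation $\mathcal F$ of even dimension $k$, and put $V=T\mathcal F$. By passing to a double cover and using ergodic decomposition, we may assume that $\mathcal F$ is oriented and $\mu$ is ergodic. Fix a smooth Riemannian metric on the leaves. "Measurable" bundles, metrics and forms are smooth along the leaves and defined on a saturated set of full measure.

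Take a finite regular foliated atlas such that any two intersecting boxes lie in a larger box. Let $T$ be the disjoint union of its transversals, normalised by $\mu(T)=1$. Each pair of boxes defines an involution $\gamma$ of $T$, which exchanges points whose plaques meet and fixes all other points. The finite set $S$ of these involutions, together with the identity, generates an ergodic measure-preserving action of a free product of groups of order two.

Parallel transport through the two plaques defines a bounded cocycle $a(\gamma,t):V_t\to V_{\gamma t}$. Measurable objects that are parallel along the leaves correspond to cocycle-invariant objects over $T$.

We use the *algebraic hull* [Z, §9.2]. A linear cocycle over an ergodic action takes values, in a suitable measurable frame, in a minimal real algebraic group $H$. We need two standard properties.

- **(H1)** In this frame, every measurable invariant family of subspaces of a rational representation of $H$ is almost everywhere constant and $H$-invariant. Indeed, by ergodicity it lies in one $H$-orbit, so the cocycle reduces to a stabiliser, which must be $H$.
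- **(H2)** If $H^0$ is the Zariski identity component, the finite extension $T\times H/H^0$ is ergodic, and the hull over it is $H^0$.

### 4.2. Linear Lie algebras with nonzero Euler form

**Lemma 5.** *Let $U$ be a Euclidean space of even dimension $2m$. Let $\mathfrak h\subset\mathfrak{gl}(U)$ be an irreducible subalgebra closed under transposition, with skew part $\mathfrak k$ and symmetric part $\mathfrak p$. Let $\omega$ be the tautological $\mathfrak p$-valued one-form on $\mathfrak p$. If $\operatorname{Pf}(\omega\wedge\omega)\ne0$, then $[\mathfrak h,\mathfrak h]$ is $\mathfrak{sl}(U)$, or $\mathfrak{sp}(U)$ for some symplectic form.*

*Proof.* Put $\Omega=\omega\wedge\omega=\frac12[\omega,\omega]$, a $\mathfrak k$-valued form. Every homogeneous complex-valued invariant polynomial $Q$ of positive degree on $\mathfrak h$ satisfies
$$Q(\Omega)=0.\tag{8}$$
This follows by applying $\operatorname{ad}\omega$-invariance to $Q(\omega,\Omega,\dots,\Omega)$ and using $[\omega,\Omega]=0$.

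If $U_{\mathbb C}$ is reducible, then $\mathfrak h$ commutes with an orthogonal complex structure. On $\mathfrak k$ the Pfaffian is then a multiple of $\det_{\mathbb C}$, which contradicts (8). So $U_{\mathbb C}$ is irreducible and the centre of $\mathfrak h$ consists of real scalars. The algebra $\mathfrak g=[\mathfrak h,\mathfrak h]$ is semisimple, contains $\mathfrak k$, and is irreducible on $U_{\mathbb C}$.

Let $\theta X=-X^{\mathsf T}$, and let $\mathfrak t\subset\mathfrak k$ be maximal abelian. Its centraliser in $\mathfrak g$ is a Cartan subalgebra, whose $\theta$-fixed part $\mathfrak t$ contains regular elements. Let $W_1$ be the centraliser of $\theta$ in the complex Weyl group. By Springer's theory of regular elements [Sp, §6], $W_1$ acts on $\mathfrak t$ as a reflection group, and every $W_1$-invariant polynomial is the restriction of a Weyl-invariant polynomial. By Chevalley's theorem it then extends to an invariant polynomial on $\mathfrak g_{\mathbb C}$. A mirror of $W_1$ contains no regular element, so it is the kernel of a root restricted to $\mathfrak t$.

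Let $\pm\lambda_1,\dots,\pm\lambda_m$ be the weights of $\mathfrak t$ on $U_{\mathbb C}$, with multiplicity. Up to a constant, $\operatorname{Pf}|_{\mathfrak t}=\prod\lambda_j$, and this is nonzero. The group $W_1$ permutes the weights, so it preserves this product up to sign. Hence
$$\operatorname{Pf}|_{\mathfrak t}=\Pi\, Q,$$
where $\Pi$ is the product of the equations of those mirrors whose reflections change the sign, and $Q$ is $W_1$-invariant.

Extend $Q$ to an invariant polynomial on $\mathfrak g$. The quotient $\Pi$ is invariant under the Weyl group of $(\mathfrak k,\mathfrak t)$, so it extends to an invariant polynomial on $\mathfrak k$. Then $\operatorname{Pf}=\Pi Q$ on $\mathfrak k$, and (8) forces $Q$ to be constant. Thus the $\lambda_j$ are nonzero and pairwise non-proportional, and each is proportional to the restriction $\beta_j$ of a root.

Choose a $\theta$-eigenvector $X_j\in\mathfrak g_{\mathbb C}$ of $\mathfrak t$-weight $\beta_j$, and let $X_j^*$ be its Hermitian adjoint. Then $[X_j,X_j^*]$ lies in $\mathfrak t_{\mathbb C}$ and is dual, under the trace form, to a positive multiple of $\beta_j$. After scaling we obtain an $\mathfrak{sl}_2$-triple $(X_j,H_j,X_j^*)$.

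The only weights on the line through $\beta_j$ are $\pm\lambda_j$. Considering the $\beta_j$-string through $\lambda_j$ gives $\beta_j=\pm2\lambda_j$. For $i\ne j$, the numbers $\beta_i(H_j)$ and $\beta_j(H_i)$ are therefore even integers. Their product is $4\cos^2\angle(\beta_i,\beta_j)<4$, so both vanish. Hence the only nonzero eigenvalues of $H_1$ are $1$ and $-1$, both simple, and $X_1$ has rank one.

An irreducible complex semisimple linear Lie algebra containing an element of rank one is $\mathfrak{sl}$ or $\mathfrak{sp}$ [GQS]. In the second case the invariant symplectic form is unique up to scale, so it can be chosen real. ∎

### 4.3. The holonomy when $\chi_\mu\neq0$

Call a measurable metric on a leafwise flat bundle *admissible* if its form $\omega$ is bounded.

**Lemma 6.** *On a measurable oriented leafwise flat bundle of rank $k$, the number $\int e(h)\,d\mu$ does not depend on the admissible metric $h$.*

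*Proof.* If a measurable leafwise $(k-1)$-form and its differential are bounded, the differential has integral zero. This follows from a partition of unity and Stokes' theorem on each plaque.

In a flat frame, a metric is a map to the nonpositively curved symmetric space of inner products. Admissibility means that this map has bounded derivative. The form $e(h)$ is the pullback of a closed invariant form.

Join two admissible metrics $h_0,h_1$ by pointwise geodesics $h_t$. By convexity of the distance, the leafwise derivatives of the $h_t$ are uniformly bounded. The homotopy formula gives
$$e(h_1)-e(h_0)=d\alpha,\qquad|\alpha|\le C\delta,$$
where $\delta=\operatorname{dist}(h_0,h_1)$ is finite and uniformly Lipschitz along the leaves.

Let $\varphi$ be a cutoff function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The form $d(\varphi(\delta/L))\wedge\alpha$ is bounded independently of $L$. It is supported in $\{L\le\delta\le2L\}$, whose measure tends to zero as $L\to\infty$. Apply Stokes' formula to $\varphi(\delta/L)\alpha$ and let $L\to\infty$. ∎

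Choose a maximal filtration of $V$ by measurable parallel subbundles. Let $V_1,\dots,V_l$ be the successive quotients, with the induced metrics $h_i$. Let $H_i$ be the algebraic hull of $V_i$, with Lie algebra $\mathfrak h_i$.

By maximality, $H_i$ acts irreducibly. By Mostow's theorem [Mos], it is closed under transposition for some inner product $b_i$. Split its representation orthogonally into irreducible $\mathfrak h_i$-modules $U_{ij}$.

**Lemma 7.** *If $\chi_\mu\ne0$, then every $U_{ij}$ has even dimension, and $[\mathfrak h_i,\mathfrak h_i]$ acts on it as $\mathfrak{sl}(U_{ij})$ or $\mathfrak{sp}(U_{ij})$.*

*Proof.* Identify $V$ orthogonally with $\bigoplus V_i$. Then $D=D_0+\beta$, where $D_0$ is the direct sum connection and $\beta$ is strictly block upper triangular. We have $\omega=\omega_0-\frac12(\beta+\beta^{\mathsf T})$ with $\omega_0$ block diagonal. So $\omega_0$ and $\beta$ are bounded.

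In orthonormal frames for the metric $\bigoplus\varepsilon^{-2i}h_i$, the block $\beta_{ij}$ is multiplied by $\varepsilon^{j-i}$. These metrics are admissible. Letting $\varepsilon\to0$ and using Lemma 6 and (4), we find that $\chi_\mu$ is the integral of the Euler form of $(\bigoplus V_i,D_0,\bigoplus h_i)$.

The orbit $H_i\cdot b_i$ is a complete, connected, totally geodesic submanifold of the space of inner products. It defines a measurable parallel family of such submanifolds for $V_i$. Let $h_i'$ be the nearest-point projection of $h_i$ to this family. The projection is smooth and $1$-Lipschitz, so $h_i'$ is admissible. By Lemma 6 we may compute $\chi_\mu$ with $\bigoplus h'_i$.

At each point there is an $H_i$-frame in which $h_i'=b_i$. In this frame the form $\omega$ of $h_i'$ takes values in the symmetric part of $\mathfrak h_i$, so it is block diagonal for the $U_{ij}$. The Euler form vanishes if some block has odd size. Otherwise it is a constant times the product of the Pfaffians of the blocks. All these Pfaffians must be nonzero somewhere, and Lemma 5 applies. ∎

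### 4.4. Lyapunov exponents

Give $\mathcal X=T\times S^{\mathbb Z}$ the product of $\mu$ and the uniform Bernoulli measure. For $x=(t,(\gamma_j))$ put
$$Fx=(\gamma_0t,(\gamma_{j+1})),\qquad A(x)=a(\gamma_0,t).$$
The map $F$ is invertible and preserves the measure. It is ergodic by Kakutani's random ergodic theorem. Write $A^{(j)}$, $j\in\mathbb Z$, for the iterated cocycle. The same construction applies to finite ergodic extensions of $T$.

We use Ledrappier's invariance principle ([Led]; see also [AV]):

> Let an invertible probability-preserving map and a linear cocycle over it, bounded together with its inverse, both be measurable for a generating σ-algebra $\mathcal B$. If all Lyapunov exponents coincide, then every invariant family of probability measures on the projective fibres is $\mathcal B$-measurable.

The next lemma is a nonvanishing criterion in the tradition of Furstenberg, Guivarc'h–Raugi and Goldsheid–Margulis.

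**Lemma 8.** *If $\chi_\mu\ne0$, then $A$ has no zero Lyapunov exponent on $V$.*

*Proof.* The exponents of $V$ are those of the $V_i$. Fix $i$ and pass to the finite extension in (H2), which does not change the exponents. There $V_i$ splits into the invariant bundles $U_{ij}$, with bounded cocycles. Fix one of them, $U$, and let $G$ be the image of $H_i^0$ in $GL(U)$. By Lemma 7, either $G$ contains $SL(U)$, or $G$ contains and normalises $Sp(U)$.

Write the Oseledets splitting as $U=U_-\oplus U_0\oplus U_+$, according to the sign of the exponent, and suppose that $U_0\ne0$. Since the generators are involutions, $A^{(j)}$ and $A^{(-j)}$ have the same law. The spectrum is therefore symmetric, and $d=\dim U_0$ is even.

*Step 1: $G$ contains a group $Sp(U_0)$ acting trivially on $U_-\oplus U_+$.* This is clear if $G\supset SL(U)$.

Otherwise the cocycle preserves a symplectic form up to scale. Normalise the form to have norm one in each fibre. The logarithm of the absolute value of the multiplier is then bounded. It has mean zero, since it changes sign under $(\gamma,t)\mapsto(\gamma,\gamma t)$. By Birkhoff's theorem the multiplier of $A^{(j)}$ has absolute value $e^{o(|j|)}$. Letting $j\to\pm\infty$ shows that Oseledets spaces with exponents $\lambda+\lambda'\ne0$ are symplectically orthogonal. So $U_0$ is symplectic, with orthogonal complement $U_-\oplus U_+$. This proves the claim.

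*Step 2: an invariant algebraic structure on $U_0$.* By compactness of the fibres, there is an invariant family of probability measures $m_x$ on $\mathbb P(U_0(x))$. We attach to $m_x$, equivariantly, a subspace
$$0\ne I_x\subsetneq\operatorname{Sym}^\ell U_0(x)^*.$$

- Suppose $m_x$ charges a proper subspace. Among the charged subspaces of least dimension, finitely many have maximal mass, say $\ell$ of them. Let $I_x$ consist of the forms of degree $\ell$ vanishing on their union.
- Otherwise consider $b\mapsto\int\log\big(b(v,v)/|v|^2\big)\,dm_x$ on inner products of determinant one. This function is proper and strictly geodesically convex. Let $\ell=2$, and let $I_x$ be spanned by its unique minimiser.

By ergodicity, $\ell$ and $\kappa=\dim I_x$ are constant.

*Step 3: future and past.* The flag $U_-\subset U_-\oplus U_0$ depends only on $(t,\gamma_0,\gamma_1,\dots)$. All exponents on its quotient, which is isomorphic to $U_0$, are zero. By the invariance principle, the image of $m_x$ on this quotient also depends only on these variables. The same is then true of
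$$z^+(x)=(U_-\oplus U_0,\ I^+),$$
where $I^+\subset\operatorname{Sym}^\ell U^*$ consists of the forms whose restriction to $U_-\oplus U_0$ is pulled back from $I_x$.

Define $z^-(x)=(U_+\oplus U_0,I^-)$ in the same way. The same argument for $F^{-1}$ shows that it depends only on $(t,\gamma_{-1},\gamma_{-2},\dots)$. So, given $t$, the variables $z^+$ and $z^-$ are independent. They take values in a product of two Grassmannians.

Let $\nu_t^\pm$ be their conditional laws. Let $Z_t^\pm$ be the smallest real Zariski closed sets of full $\nu_t^\pm$-measure. Equivariance gives
$$\nu_t^\pm=\frac1{|S|}\sum_{\gamma\in S}a(\gamma,t)^{-1}_*\nu^\pm_{\gamma t}.$$
Hence $Z^\pm_{\gamma t}\subset a(\gamma,t)Z^\pm_t$, and equality holds because $\gamma$ is an involution. Apply (H1) to each homogeneous part of the ideal of $Z_t^\pm$, in Plücker coordinates. It follows that $Z_t^\pm$ is $G$-invariant.

*Step 4: contradiction.* Let $\mathcal C$ be the set of pairs $((E,I),(E',I'))$ such that either $\dim(E\cap E')>d$, or the restriction of $I+I'$ to $E\cap E'$ has dimension at most $\kappa$. The least possible value of $\dim(E\cap E')$ is $d$, so $\mathcal C$ is Zariski closed.

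Almost surely $(z^+,z^-)\in\mathcal C$. By independence and Fubini's theorem, $Z_t^+\times Z_t^-\subset\mathcal C$ for almost every $t$. Thus, for almost every $x$, we have $(g\,z^+(x),z^-(x))\in\mathcal C$ for all $g\in G$.

For $g$ in the group of Step 1, this says that $gI_x=I_x$. But $Sp(U_0)$ acts irreducibly on $\operatorname{Sym}^\ell U_0^*$, a contradiction. ∎

### 4.5. Use of completeness

Suppose that the leaves are complete and $\chi_\mu\ne0$. Each $\exp_t$ is an affine covering of a leaf by $V_t$. Developing the path from $t$ to $\gamma_0t$ gives a uniformly bounded vector $b(x)\in V_{\gamma_0t}$ with
$$\exp_{\gamma_0t}\big(A(x)v+b(x)\big)=\exp_t(v)\qquad(v\in V_t).\tag{9}$$

By Lemma 8, $V$ is the sum of its stable and unstable Oseledets spaces. Decompose $b=b_-+b_+$ accordingly, and set
$$w(x)=\sum_{j\ge0}A^{(j)}(F^{-j}x)\,b_-(F^{-j-1}x)-\sum_{j\ge0}A^{(j+1)}(x)^{-1}\,b_+(F^jx).$$
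The Oseledets projections grow subexponentially along orbits, so both series converge almost everywhere. They satisfy $w(Fx)=A(x)w(x)+b(x)$.

Let $t_j$ be the $T$-coordinate of $F^jx$. Iterating (9) and differentiating at $w(x)$ gives
$$d(\exp_{t_j})_{w(F^jx)}\circ A^{(j)}(x)=d(\exp_{t_0})_{w(x)}.\tag{10}$$
By Poincaré recurrence, $w(F^jx)$ stays in a compact subset of the total space of $V$ along some sequence $j\to\infty$. By completeness, the fibre derivative of $\exp$ is defined, continuous and invertible on all of $V$. So (10) shows that $A^{(j)}(x)$ and its inverse are bounded along this sequence. All exponents are therefore zero, contradicting Lemma 8. ∎

## 5. Theorem 3 for two-dimensional leaves

We use a measured form of the argument of Benzécri and Milnor [Be, Mi1]. As before, assume that $\mathcal F$ is oriented and $\mu$ is ergodic, and write $\chi=\chi_\mu$. If $\mu$ is carried by a compact leaf, Benzécri's theorem gives $\chi=0$. Otherwise almost every leaf is noncompact.

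Take a measurable triangulation of the leaves with uniformly bounded geometry [HL]. Let $\nu_0$ and $\nu_2$ be the $\mu$-masses of the vertices and triangles, which are finite. Gauss–Bonnet, applied to each triangle, gives $\chi=\nu_0-\nu_2/2$.

Fix $\varepsilon>0$. Partition the vertices measurably into connected clusters of bounded size, each with at least $1/\varepsilon$ vertices. For this, take the Voronoi cells of a measurable maximal $L$-separated set in the one-skeleton, with $L$ large and ties broken by a Borel order.

Choose a tangent line at each vertex, parallel along a spanning tree of each cluster. Call an edge *good* if the lines at its ends are parallel along it. We can arrange that no edge between different clusters is good. Indeed, colour the adjacency graph of the clusters measurably with finitely many colours, and choose the lines one colour at a time. Each choice must avoid only finitely many lines.

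By flatness, a triangle has $0$, $1$ or $3$ good edges. Let $f_0,f_1,f_3$ be the corresponding masses. Consider the subcomplex formed by all vertices, the good edges, and the triangles with three good edges. Its components correspond to the clusters. Each is a finite connected subcomplex of a noncompact surface, so it has Euler characteristic at most $1$. Thus
$$\chi+\tfrac12f_0=\nu_0-\tfrac12(f_1+3f_3)+f_3\le\varepsilon\nu_0.\tag{11}$$

Extend the lines over good edges by parallel transport. On any other edge, use a flat trivialisation and join the two lines by one of the two arcs of $\mathbb{RP}^1$, each with weight $\frac12$. The mean degree in $\mathbb{RP}^1$ around a triangle is $\pm\frac12$ if it has no good edge, and $0$ otherwise.

For each triangle, this degree equals twice the integral of the Euler form, plus boundary terms measuring the rotation of the line relative to the metric connection. These terms are bounded and cancel between adjacent triangles. Integrating against $\mu$ gives $2|\chi|\le\frac12f_0$.

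With (11) we obtain $2|\chi|+\chi\le\varepsilon\nu_0$. Since $\varepsilon$ is arbitrary, $\chi=0$. ∎

## 6. Proof of Theorem 1, and sharpness

**The holonomy group.** Let $V$ be a proper nonzero $\widehat H$-invariant subspace. By Theorem MM, $P=V\cap V^\perp$ is nonzero. It defines a parallel totally null distribution, of some rank $k\le N/2$.

Suppose $2k<N$. By Theorem 2, $\chi_\mu(\mathcal F)\ne0$, and $k$ is even and at most $\min(p,q)$. Under (a) the leaves of $\mathcal F$ are complete. Under (b) we have $k=2$. Both cases contradict Theorem 3.

Hence $P=P^\perp$. Since $P\subset V\subset P^\perp$, we get $V=V^\perp$. This forces $q=p+1$.

**The holonomy algebra.** Assume $q\ne p+1$. The above applies to every finite cover of $M$. So every finite-index subgroup of $\widehat H$ containing the restricted holonomy group is irreducible.

Let $\mathcal T$ be a tangent space of the cone. The sum of its irreducible $\hat{\mathfrak h}$-submodules is $\widehat H$-invariant, so it equals $\mathcal T$. The isotypic components are permuted by $\widehat H$, and each has a stabiliser of finite index. Hence there is only one, and $\mathcal T\cong W^{\oplus m}$ with $W$ irreducible.

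Suppose $m\ge2$. Let $\mathcal T=\mathcal T_1\oplus\mathcal T_2$ be any splitting into nonzero submodules. For $X,Y\in\mathcal T_1$, the Bianchi identity gives $R(X,Y)\mathcal T_2\subset\mathcal T_1\cap\mathcal T_2=0$. Since $\hat{\mathfrak h}$ acts faithfully on $\mathcal T_2$, we get $R(X,Y)=0$. Thus $R$ vanishes on pairs of vectors in any proper submodule.

If $m\ge3$, this gives $R=0$. If $m=2$, an irreducible submodule $W$ cannot be totally null, because the signature is not neutral. So $W$ is nondegenerate and $\mathcal T=W\oplus W^\perp$. Pair symmetry gives $R(W,W^\perp)=0$, and again $R=0$. This holds at every point, so the cone is flat. ∎

**Proof of the Corollary.** By [ACL, Theorem 1.1], an irreducible holonomy algebra of a cone is either in the stated list or is one of $\mathfrak{so}(m,\mathbb C)$, $\mathfrak g_2^{\mathbb C}$, $\mathfrak{spin}(7,\mathbb C)$, $\mathfrak{spin}(3,4)$. These last four occur only in neutral signature.

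For Lorentzian $g$, apply this to $g$ and $-g$ and keep the algebras of the right signature. The cone $dr^2+r^2g$ is not flat, because no closed Lorentzian manifold has constant curvature $+1$ [Kl, CM]. ∎

**Sharpness.** Take the standard para-Sasakian structure on a compact quotient of the Heisenberg group of dimension $2m+1$. It has a left-invariant frame $E,X_i,Y_i$ whose only nonzero brackets and products are
$$[X_i,Y_i]=2E,\qquad g(X_i,Y_i)=1,\qquad g(E,E)=-1.$$
The signature is $(m,m+1)$. The nonzero covariant derivatives are
$$\nabla_{X_i}E=\nabla_EX_i=X_i,\qquad\nabla_{Y_i}E=\nabla_EY_i=-Y_i,\qquad\nabla_{X_i}Y_i=-\nabla_{Y_i}X_i=E.$$

A geodesic with velocity $aE+\sum(b_iX_i+c_iY_i)$ satisfies $a'=0$, $b_i'=-2ab_i$ and $c_i'=2ac_i$. Hence $g$ is complete.

Along $M$ we have $D_XY=\nabla_XY-g(X,Y)\xi$ and $D_X\xi=X$. These formulas show that $\operatorname{span}(\xi+E,X_1,\dots,X_m)$ is a parallel totally null distribution of half dimension. The cone is not flat, since $R(X_1,Y_1)X_1=-4X_1$. So the exception in Theorem 1 cannot be removed.
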